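\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title[Universality on the critical line]{Joint universality for Lerch zeta-functions on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11M35; Secondary: 11M06}
\keywords{Joint universality, critical line, Hurwitz and Lerch zeta-functions}

\begin{abstract}
The Lerch zeta-function $L(s;\alpha,\lambda)$ with transcendental $\alpha$ is known to be universal in the open strip $1/2<\sigma<1$. We prove that, for all $\alpha$ in an explicit dense $G_\delta$ set and all distinct rational $\lambda_1,\ldots,\lambda_m$, the functions $L(s;\alpha,\lambda_j)$ are jointly universal in $1/2\le\sigma<1$. In particular, there are explicit Hurwitz zeta-functions whose shifts approximate every continuous function on every segment of the critical line, a property which the Riemann zeta-function does not have. No further vertical line can be added to the strip.
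\end{abstract}

\maketitle

\section{Introduction and statement of main results}
Write $s=\sigma+it$ and $e(x)=\exp(2\pi ix)$. Given $0<\alpha,\lambda\le1$, the Lerch zeta-function is the meromorphic continuation of
\[
L(s;\alpha,\lambda):=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s},\qquad\sigma>1.
\]
Its only possible pole is at $s=1$, and $L(s;\alpha,1)$ is the Hurwitz zeta-function $\zeta(s,\alpha)$. Lee, Nakamura and Pa\'nkowski \cite{LNP} proved that, for transcendental $\alpha$ and distinct $\lambda_j$, the functions $L(s;\alpha,\lambda_j)$ are jointly universal in the open strip $1/2<\sigma<1$.

The purpose of this paper is to show that universality can hold on the critical line itself. Call $(\alpha;\lambda_1,\ldots,\lambda_m)\in(0,1]^{m+1}$ \emph{admissible} if the $\lambda_j$ are distinct and, for every $C>0$, there are integers $q>C$ and $a,a_1,\ldots,a_m$ with
\begin{equation}\label{eq:adm}
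0<\Bigl|\alpha-\frac aq\Bigr|<\exp(-q^C),\qquad
\Bigl|\lambda_j-\frac{a_j}q\Bigr|<\Bigl|\alpha-\frac aq\Bigr|^3\quad(1\le j\le m).
\end{equation}
The fractions need not be reduced. Let $\mathcal L$ be the set of $\alpha\in(0,1)$ such that, for every $C>0$, the first condition in \eqref{eq:adm} has a solution with $q>C$. Then $\mathcal L$ is a dense $G_\delta$ set of transcendental numbers. It contains, for instance,
\begin{equation}\label{eq:example}
\alpha=\sum_{k=1}^\infty\frac1{q_k},\qquad q_1=2,\quad q_{k+1}=4^{q_k^k}.
\end{equation}
If $\alpha\in\mathcal L$ and the $\lambda_j$ are any distinct rationals in $(0,1]$, then the tuple is admissible: multiply $a$ and $q$ by a common denominator of the $\lambda_j$. The admissible tuples also form a dense $G_\delta$ subset of $(0,1]^{m+1}$.

\begin{theorem}\label{th:main}
Let $(\alpha;\lambda_1,\ldots,\lambda_m)$ be admissible. For each $j$, let $K_j$ be a compact subset of the strip $1/2\le\sigma<1$ with connected complement, and let $f_j$ be continuous on $K_j$ and analytic in its interior. Then, for all $\varepsilon,\eta>0$, there are arbitrarily large $T$ such that
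\begin{multline*}
\meas\Bigl\{\tau\in[T,2T]:\max_{1\le j\le m}\max_{s\in K_j}
\bigl|L(s+i\tau;\alpha,\lambda_j)-f_j(s)\bigr|<\varepsilon\Bigr\}\\
\ge T\exp\bigl(-(\log T)^\eta\bigr).
\end{multline*}
If the $f_j$ are polynomials, the same holds with any fixed number of derivatives approximated simultaneously.
\end{theorem}

The sets $K_j$ may contain arbitrarily long segments of the critical line. No normalization or rescaling is involved, and no unproved hypothesis is used. The next theorem shows that the strip is the largest possible.

\begin{theorem}\label{th:sharp}
Let $0<\alpha,\lambda\le1$ and $\sigma_*\in\mathbb R\setminus[1/2,1)$. Then there is $H>0$ such that
\[
\liminf_{\tau\to\infty}\max_{|t|\le H}\bigl|L(\sigma_*+it+i\tau;\alpha,\lambda)\bigr|>0.
\]
\end{theorem}

The usual proofs of universality approximate a zeta-function in mean square by a sum or product of bounded length. This is impossible for $\sigma=1/2$, and we argue differently. At heights $\tau\asymp|\alpha-a/q|^{-1}$ we write
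\[
\zeta(s+i\tau,\alpha)=\zeta(s+i\tau,a/q)+\bigl(\zeta(s+i\tau,\alpha)-\zeta(s+i\tau,a/q)\bigr).
\]
All the rapid oscillation is in the first term, which is a combination of Dirichlet $L$-functions. Using their Euler products, we make all of them very small at once on a rectangle reaching the critical line. The second term converges absolutely for $\sigma>0$, and it supplies the approximation. In Section 2 we deduce Theorem \ref{th:main} from these two facts, which are proved in Sections 3 and 4. Section 5 contains the proof of Theorem \ref{th:sharp}.

Let us recall the earlier work. Voronin \cite{Vor} discovered the universality of $\zeta(s)$. Bagchi \cite{Bag} and Gonek \cite{Gon} treated Hurwitz zeta-functions, and Laurin\v cikas \cite{Lau} treated Lerch zeta-functions. The theorem of \cite{LNP} settled a conjecture of Mishou \cite{Mis}; the case of rational $\lambda_j$ goes back to Laurin\v cikas and Matsumoto \cite{LM}. All these results concern the open strip. For $\zeta(s)$ the restriction is necessary. Garunk\v stis and Steuding \cite{GS} showed that the curve $(\zeta(\frac12+it),\zeta'(\frac12+it))$ is not dense in $\mathbb C^2$. Andersson \cite[Theorem 5]{And} showed that, as $\tau\to\infty$, the shifts $\zeta(\frac12+it+i\tau)$ approximate no non-zero continuous function on a segment. He also posed several problems on substitutes for universality on this line; see Christ \cite{Chr} for a further study. As far as we know, no zeta-function was previously known to be universal on its critical line. Nakai \cite{Nak} compared $\zeta(s,\alpha)$ with $\zeta(s,a/q)$ in the open strip, with their difference as an error term. Here the difference is the main term.

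The following corollaries are immediate. For the first, take segments as the $K_j$. For the second, take $K_j=\{1/2\}$ and polynomials with prescribed Taylor coefficients. Both apply to $\zeta(s,\alpha)$ with $\alpha$ as in \eqref{eq:example}.

\begin{cor}\label{cor:1}
Let $(\alpha;\lambda)$ be admissible and $\sigma\in\mathbb R$. The relation
\[
\liminf_{\tau\to\infty}\max_{0\le t\le H}\bigl|L(\sigma+it+i\tau;\alpha,\lambda)-f(t)\bigr|=0
\]
holds for all $H>0$ and all continuous $f\colon[0,H]\to\mathbb C$ if and only if $1/2\le\sigma<1$.
\end{cor}

\begin{cor}\label{cor:2}
Let $(\alpha;\lambda_1,\ldots,\lambda_m)$ be admissible and $N\in\mathbb N$. Then the curve
\[
\tau\longmapsto\bigl(L^{(r)}(\tfrac12+i\tau;\alpha,\lambda_j)\bigr)_{1\le j\le m,\ 0\le r<N}
\]
is dense in $\mathbb C^{mN}$.
\end{cor}

The admissible tuples have Lebesgue measure zero. We do not know whether Theorem \ref{th:main} holds for almost all parameters, and our method does not decide whether $\zeta(\frac12+i\mathbb R)$ is dense in $\mathbb C$. At the end of the paper we show that admissibility cannot be replaced by the transcendence of $\alpha$, and that the shifts cannot in general have positive density.

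\section{Proof of Theorem \ref{th:main}}
For $1/2<\sigma_0<1$ and $H\ge1$, put
\[
R(\sigma_0,H):=\{s:1/4\le\sigma\le\sigma_0,\ |t|\le H\}.
\]
The letter $p$ always denotes a prime. The main ingredient of the proof is the following statement on Dirichlet $L$-functions, among which we count $\zeta(s)$.

\begin{proposition}\label{pro:small}
Let $1/2<\sigma_0<1$, $H\ge1$ and $0<\eta\le1/2$. There is $c\in(0,1)$ with the following property. Let $T$ be sufficiently large, put
\[
X:=(\log T)^c,\qquad\kappa:=X/\log T,
\]
and let $Q\le X$ be a positive integer. Then there is a set $\mathcal T\subset[T,T+T/\log T]$ of measure at least $T\exp(-(\log T)^\eta)$ such that, for every $\tau\in\mathcal T$,
\begin{itemize}
\item[$(a)$] $|p^{i\tau}-1|\le1/X$ for all $p\le X$;
\item[$(b)$] $|L(s+i\tau,\chi)|\le e^{-X}$ for all primitive characters $\chi$ of conductor dividing $Q$ and all $s$ with $1/2-\kappa\le\sigma\le\sigma_0$, $|t|\le H$.
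\end{itemize}
\end{proposition}

The case $Q=1$ complements Andersson's theorem: on any segment of the critical line, $\zeta(s)$ does approximate the zero function.

The second ingredient is a denseness lemma for the series
\[
E(s;\alpha,\lambda,Y):=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s}
\bigl(e^{-iY/(n+\alpha)}-1\bigr),\qquad Y\in\mathbb R,
\]
which converges absolutely for $\sigma>0$.

\begin{lemma}\label{lem:dense}
Let $\alpha\in(0,1)$ be transcendental and let $\lambda_1,\ldots,\lambda_m\in(0,1]$ be distinct. Let $R=R(\sigma_0,H)$, let $f_1,\ldots,f_m$ be polynomials, and let $\varepsilon>0$. Then there are real numbers $t_0$ and $Y\ne0$, where the sign of $Y$ may be prescribed, such that
\[
\max_{1\le j\le m}\max_{s\in R}\bigl|E(s+it_0;\alpha,\lambda_j,Y)-f_j(s)\bigr|<\varepsilon.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\eta\le1$ and, by Mergelyan's theorem, that the $f_j$ are polynomials. Fix the number $r_0\ge0$ of derivatives to be approximated, and choose $R=R(\sigma_0,H)$ containing every $K_j$ in its interior.

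Take solutions of \eqref{eq:adm} along a sequence $C\to\infty$, and write
\[
\beta:=a/q,\qquad\mu_j:=a_j/q,\qquad\delta:=\alpha-\beta.
\]
After passing to a subsequence, $\delta$ has constant sign. All limits below are taken along this subsequence. Eventually $0<\beta<1$ and $0<\mu_j\le1$, and $\mu_j=1$ if $\lambda_j=1$. By Lemma \ref{lem:dense} and Cauchy's estimates, we can fix $t_0$ and $Y$ with $Y/\delta>0$ and
\begin{equation}\label{eq:Eapprox}
\bigl|E^{(r)}(s+it_0;\alpha,\lambda_j,Y)-f_j^{(r)}(s)\bigr|<\varepsilon/2
\qquad(s\in K_j,\ 0\le r\le r_0).
\end{equation}

Put $T:=Y/\delta$, and apply Proposition \ref{pro:small} with $H+|t_0|$ and $\eta/2$ in place of $H$ and $\eta$. Since $\log T\ge q^C+\log|Y|$ and $C\to\infty$, eventually $q^3\le X$. We may therefore take $Q=q^2$. For $\tau\in\mathcal T$ and $s\in R+it_0$, write $L(s+i\tau;\alpha,\lambda_j)=A_1(s)+A_2(s)+A_3(s)$, where
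\begin{align*}
A_1(s)&:=L(s+i\tau;\beta,\mu_j),\\
A_2(s)&:=L(s+i\tau;\alpha,\mu_j)-L(s+i\tau;\beta,\mu_j),\\
A_3(s)&:=L(s+i\tau;\alpha,\lambda_j)-L(s+i\tau;\alpha,\mu_j).
\end{align*}
The estimates that follow are uniform in $\tau\in\mathcal T$.

First consider $A_1$. We have $L(z;\beta,\mu_j)=q^z\sum_{k\ge1}g(k)k^{-z}$, where $g(qn+a)=e(\mu_jn)$ and $g(k)=0$ for $k\not\equiv a\pmod q$. The function $g$ has period $Q$. Splitting the sum according to $d=(k,Q)$ and expanding in characters, we get
\[
L(z;\beta,\mu_j)=q^z\sum_{d\mid Q}d^{-z}\sum_{\chi\bmod Q/d}c_{d,\chi}L(z,\chi),
\qquad|c_{d,\chi}|\le1.
\]
There are $Q$ terms. For $\Re z\ge0$, each $L(z,\chi)$ is a primitive $L$-function times a factor of modulus at most $\prod_{p\mid Q}2\le Q$. Hence $(b)$ gives $|A_1(s)|\le q^5e^{-X}\le X^2e^{-X}$ when $\sigma\ge1/2-\kappa$. Since $\kappa^{-1}\le X^{1/c}$, Cauchy's estimates on discs of radius $\kappa$ show that $A_1^{(r)}\to0$ uniformly on $K_j+it_0$ for $0\le r\le r_0$.

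Next, we have
\[
A_2(s)=\sum_{n=0}^\infty e(\mu_jn)\bigl((n+\alpha)^{-s-i\tau}-(n+\beta)^{-s-i\tau}\bigr).
\]
Indeed, by the mean value inequality this series converges locally uniformly for $\sigma>0$, so it represents $A_2$ there. On $R+it_0$ its $n$th term is
\[
\ll T|\delta|(n+1)^{-5/4}=|Y|(n+1)^{-5/4}.
\]
For fixed $n$, both $q$ and $qn+a$ are eventually at most $X$. So $(a)$ gives
\[
(n+\beta)^{-i\tau}=q^{i\tau}(qn+a)^{-i\tau}=1+O(X^{-1}\log X).
\]
Moreover $\tau\delta\to Y$, and therefore $\tau\log\frac{n+\alpha}{n+\beta}\to\frac Y{n+\alpha}$. By dominated convergence, $A_2(s)\to E(s;\alpha,\lambda_j,Y)$ uniformly on $R+it_0$.

Finally, $A_3=0$ if $\lambda_j=1$. Otherwise put $z=s+i\tau$, $u_n=(n+\alpha)^{-z}$ for $n\ge0$, and $u_{-1}=u_{-2}=0$. By analytic continuation,
\[
(1-e(\lambda))^2L(z;\alpha,\lambda)=\sum_{n=0}^\infty e(\lambda n)(u_n-2u_{n-1}+u_{n-2}),
\]
and the second differences are $\ll T^2(n+1)^{-9/4}$. Hence $\frac{\partial}{\partial\lambda}L(z;\alpha,\lambda)\ll T^2$ in a fixed neighbourhood of $\lambda_j$. By \eqref{eq:adm}, $A_3\ll T^2|\delta|^3\ll1/T$ on $R+it_0$.

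Applying Cauchy's estimates to $A_2-E$ and $A_3$, and then \eqref{eq:Eapprox}, we find that eventually every shift in $\mathcal T+t_0$ gives the required approximation. With $T'=T+t_0$, this set lies in $[T',2T']$ and has measure at least $T'\exp(-(\log T')^\eta)$.
\end{proof}

\section{Proof of Lemma \ref{lem:dense}}
Let $C(R)^m$ carry the maximum norm, and put
\[
f:=(f_1,\ldots,f_m),\qquad v_n:=\bigl(e(\lambda_jn)(n+\alpha)^{-s}\bigr)_{1\le j\le m}.
\]
The series $\sum\|v_n\|^2$ diverges, so the Hilbert space lemma used in \cite{LNP} is not available. We use the following theorem of B\'ar\'any and Grinberg in its place.

\begin{lemma}[\cite{BG}]\label{lem:BG}
For every sequence $x_1,x_2,\ldots$ in the unit ball of a real normed space of dimension $d$, there are signs $\epsilon_n=\pm1$ such that $\|\sum_{n\le k}\epsilon_nx_n\|\le2d$ for all $k$.
\end{lemma}

The next lemma is a dual form of the main lemma of \cite{LNP}, extended to the left of the critical line.

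\begin{lemma}\label{lem:convex}
The element $f$ lies in the closure of the set of finite sums $\sum c_nv_n$ with $c_n\in\mathbb C$, $|c_n|\le1$.
\end{lemma}

\begin{proof}
This set is convex and balanced. If the assertion fails, the Hahn--Banach theorem gives complex measures $\nu_1,\ldots,\nu_m$ on $R$ with
\begin{equation}\label{eq:HB}
\sum_{n=0}^\infty\Bigl|\sum_{j=1}^me(\lambda_jn)\phi_j(n+\alpha)\Bigr|
<\Bigl|\sum_{j=1}^m\int f_j\,d\nu_j\Bigr|,
\end{equation}
where $\phi_j(x):=\int x^{-s}d\nu_j(s)$. We have $\phi_j'(x)\ll x^{-5/4}$ for $x\ge\alpha$. Thus, for $0\le l<m$, the term of index $n+l$ on the left equals
\[
\Bigl|\sum_{j=1}^me(\lambda_jl)\,e(\lambda_jn)\phi_j(n+\alpha)\Bigr|+O\bigl((n+1)^{-5/4}\bigr).
\]
The Vandermonde matrix $(e(\lambda_jl))_{j,l}$ is invertible. Hence $\sum_n|\phi_j(n+\alpha)|<\infty$ for each $j$, and the bound for $\phi_j'$ gives $\int_1^\infty|\phi_j(x)|\,dx<\infty$.

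It follows that $\int_1^\infty\phi_j(x)x^{z-1}dx$ is holomorphic for $\Re z<1$. For $\Re z<1/4$ it equals the Cauchy transform $\int(s-z)^{-1}d\nu_j(s)$, which is holomorphic outside $R$. Since $\{\Re z<1\}\setminus R$ is connected, the Cauchy transform extends to an entire function. It tends to $0$ at infinity, so it vanishes identically. Expanding it at infinity, we see that $\nu_j$ annihilates all polynomials. This contradicts \eqref{eq:HB}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
By Lemma \ref{lem:convex} there are $c_0,\ldots,c_N$ with $|c_n|\le1$ and
\[
\Bigl\|\sum_{n\le N}c_nv_n-f\Bigr\|<\varepsilon/4.
\]
By appending zeros we can make $N$ as large as we please. Put $\xi_n:=e^{-iY/(n+\alpha)}-1$. Since $\alpha$ is transcendental, the numbers $1/(n+\alpha)$ are linearly independent over $\mathbb Q$. Kronecker's theorem gives $Y$ of the prescribed sign for which $|\xi_n|$ is arbitrarily close to $|c_n|$ for all $n\le N$. So we can fix $Y$ and numbers $\omega_0,\ldots,\omega_N$ of modulus one with
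\[
\Bigl\|\sum_{n\le N}\omega_n\xi_nv_n-f\Bigr\|<\varepsilon/2.
\]

For $n>N$, Lemma \ref{lem:BG} in $\mathbb C^m$ gives signs $\omega_n$ with
\[
\Bigl|\sum_{N<n\le k}\omega_n\xi_ne(\lambda_jn)\Bigr|\le8m\qquad(k>N,\ 1\le j\le m).
\]
By partial summation, $\|\sum_{n>N}\omega_n\xi_nv_n\|\ll mHN^{-1/4}$. The implied constant does not depend on $Y$, so this norm is less than $\varepsilon/4$ if $N$ was chosen large enough. Therefore $\|\sum_{n\ge0}\omega_n\xi_nv_n-f\|<3\varepsilon/4$.

Now $\sum\|\xi_nv_n\|<\infty$, and the numbers $\log(n+\alpha)$ are also linearly independent over $\mathbb Q$. By Kronecker's theorem there is $t_0$ such that replacing each $\omega_n$ by $(n+\alpha)^{-it_0}$ changes the sum by less than $\varepsilon/4$. The new sum has components $E(s+it_0;\alpha,\lambda_j,Y)$.
\end{proof}

\section{Proof of Proposition \ref{pro:small}}
We shall estimate the mean square of $L(s+i\tau,\chi)$ against a Riesz product in the variables $p^{-i\tau}$. Weights of this kind are familiar from work on extreme values \cite{Mon,Sou}. Here one weight has to serve for a whole rectangle and for all characters modulo $Q$. We construct it by duality from the primes $p\equiv1\pmod Q$.

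For a probability measure $\nu$ on a rectangle $R(\sigma_1,H)$, put
\[
\Delta(w):=\int e^{-sw}d\nu(s).
\]
The first lemma is a uniform version of the Bernstein-type lower bounds used in universality theory (cf.\ \cite{Bag} and \cite[Lemma 3]{KK}).

\begin{lemma}\label{lem:Delta}
Let $1/2<\sigma_1<\sigma_2<1$ and $H\ge1$. There is $\Lambda\ge2$ such that, for every probability measure $\nu$ on $R(\sigma_1,H)$ and every $U>0$, some $u\in[U,\Lambda U]$ satisfies $|\Delta(u)|\ge e^{-\sigma_2u}$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ and suppose that there is no such $u$. Put $\vartheta=\sigma_2-\sigma_1$. The function $\psi(z):=U^{-1}\log|e^{\sigma_1Uz}\Delta(Uz)|$ is subharmonic, $\psi(0)=0$, and
\[
\psi(z)\le\max(\Re z,0)+H|\Im z|,\qquad\psi(x)\le-\vartheta x\quad(1\le x\le\Lambda).
\]
On the half-disc $z=re^{i\theta}$, $0<r<\Lambda$, $0<\theta<\pi$, consider
\[
h(z):=2+\frac{\vartheta r}\pi\Bigl(\sin\theta\log\frac r\Lambda+(\theta-\pi)\cos\theta\Bigr)
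+\frac{2(H+2)\Lambda}\pi\arg\frac{\Lambda+z}{\Lambda-z}.
\]
The middle term is $\frac\vartheta\pi\Im(z\log(z/\Lambda))-\vartheta\Re z$, so $h$ is bounded and harmonic. Its boundary values are $2-\vartheta x$ on $[0,\Lambda)$, $2$ on $(-\Lambda,0]$, and at least $(H+1)\Lambda$ on the open arc. By the maximum principle, $\psi(z)\le h(z)$, and likewise $\psi(\bar z)\le h(z)$. For $|z|=1$ the argument in the last term is at most $\pi/\Lambda$. Hence
\[
0=\psi(0)\le\frac1{2\pi}\int_{-\pi}^\pi\psi(e^{i\theta})\,d\theta
\le2H+7-\frac{2\vartheta}{\pi^2}\log\Lambda.
\]
This is false if $\Lambda$ is large in terms of $H$ and $\vartheta$.
\end{proof}

We also need Linnik's theorem in short intervals. The following statement is a weak form of \cite[Theorem 1.1]{TZ}, combined with the bound $1-\beta_1\gg Q^{-1/2}$ for a possible exceptional zero $\beta_1$; see \cite[Sections 1.1 and 1.2]{TZ}.

\begin{lemma}[\cite{TZ}]\label{lem:Linnik}
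There is an absolute constant $L_0\ge1$ such that, for $Q\ge1$, $x\ge(2Q)^{L_0}$ and $x/(\log x)^3\le h\le x$,
\[
\sum_{\substack{x-h<p\le x\\p\equiv1\ (\mathrm{mod}\ Q)}}\log p\gg\frac h{Q^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:bias}
Let $1/2<\sigma_1<1$ and $H\ge1$. There is $B\ge10$ with the following property. For all large $X$ and all positive integers $Q\le X$, there are complex numbers $b_p$ with $|b_p|\le1$, and $b_p=0$ unless $p\equiv1\pmod Q$, such that
\[
\Re\sum_{X<p\le X^B}b_pp^{-s}\le-X^2\qquad(s\in R(\sigma_1,H)).
\]
\end{lemma}

\begin{proof}
Put $\sigma_2=(1+\sigma_1)/2$, take $\Lambda$ from Lemma \ref{lem:Delta}, and set
\[
A:=2L_0+\frac6{1-\sigma_2},\qquad B:=A\Lambda+1.
\]
Let $\mathcal P$ be the set of primes $p\equiv1\pmod Q$ in $(X,X^B]$. The vectors $b=(b_p)_{p\in\mathcal P}$ with $|b_p|\le1$ and the probability measures $\nu$ on $R(\sigma_1,H)$ form compact convex sets. The minimax theorem for bilinear functions gives
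\[
\min_b\max_\nu\Re\sum_{p\in\mathcal P}b_p\Delta(\log p)
=\max_\nu\min_b\Re\sum_{p\in\mathcal P}b_p\Delta(\log p).
\]
So it suffices to prove that $\sum_{p\in\mathcal P}|\Delta(\log p)|\ge X^2$ for every $\nu$.

Take $u$ from Lemma \ref{lem:Delta} with $U=A\log X$. As in \cite{KK,LNPS}, we pass from this point to a short interval. For $|w-u|\le e$ we have $|\Delta(w)|\le e^{eH}$. Hence the Taylor polynomial $F$ of $\Delta$ at $u$ of degree $n=\lceil2u\rceil$ satisfies $\Delta-F\ll e^{-2u}$ on $J=[u,u+1]$. In particular $\max_J|F|\ge\frac12e^{-\sigma_2u}$. By Markov's inequality, $\max_J|F'|\le2n^2\max_J|F|$. Thus there is an interval $I\subset J$ of length $1/(4n^2)$ on which $|\Delta|\ge\frac15e^{-\sigma_2u}$.

The primes with $\log p\in I$ lie in $(X,X^B]$. By Lemma \ref{lem:Linnik}, the number of them in $\mathcal P$ is $\gg e^uQ^{-2}u^{-3}$. Therefore
\[
\sum_{p\in\mathcal P}|\Delta(\log p)|\gg\frac{e^{(1-\sigma_2)u}}{X^2u^3}\gg\frac{X^4}{(\log X)^3},
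\]
with constants independent of $\nu$ and $Q$. This exceeds $X^2$ for large $X$.
\end{proof}

From now on $\sigma_0$, $H$ and $\eta$ are as in Proposition \ref{pro:small}, and implied constants depend on them only. Put $\sigma_1=(1+\sigma_0)/2$ and $R_1:=R(\sigma_1,H+21)$. Let $B$ be given by Lemma \ref{lem:bias} for $R_1$, and set
\[
c:=\frac\eta{2B},\qquad y:=X^B=(\log T)^{\eta/2}\le(\log T)^{1/4}.
\]
Note that $T^\kappa=e^X$, and that every fixed power of $\log T$ is $O(e^X)$. For a primitive character $\chi$ of conductor $d\mid Q$, define
\[
P(z):=\prod_{p\le y}\Bigl(1+\frac{\chi(p)}{p^z}\Bigr),\qquad
S(z):=\sum_{\substack{n\le T^{4/5}\\p\mid n\Rightarrow p>y}}\frac{\chi(n)}{n^z}.
\]
The next lemma is a form of the approximate functional equation. Its point is that $P$ appears as a factor, and only at bounded distance from $z$.

\begin{lemma}\label{lem:AFE}
For $z=\sigma+it$ with $1/2-2\kappa\le\sigma\le1$ and $T/2\le t\le2T$, we have
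\[
L(z,\chi)\ll\frac1T+e^{4X}\int_{-20}^{20}
\Bigl(\bigl|(PS)(z+2\kappa+iv)\bigr|+\bigl|(PS)(\tfrac12+3\kappa+it+iv)\bigr|\Bigr)dv.
\]
\end{lemma}

\begin{proof}
Let $\gamma(z)=(d/\pi)^{z/2}\Gamma((z+\mathfrak a)/2)$, where $\mathfrak a=(1-\chi(-1))/2$. The functional equation reads $\gamma(z)L(z,\chi)=\epsilon_\chi\gamma(1-z)L(1-z,\bar\chi)$ with $|\epsilon_\chi|=1$. The usual contour shift (cf.\ \cite[Theorem 5.3]{IK}) gives
\[
L(z,\chi)=I(z,\chi)+\epsilon_\chi I(1-z,\bar\chi)+O(1/T),
\]
where
\[
I(z',\chi'):=\frac1{2\pi i}\int_{\Re w=10}\frac{\gamma(z'+w)}{\gamma(z)}L(z'+w,\chi')\,T^{w^2/100}\frac{dw}w.
\]
The error term accounts for the poles at $w=-z$ and $w=1-z$ when $d=1$. Write $w=\rho+iv$ and $\xi=\Re(z'+w)$, where $z'\in\{z,1-z\}$. If $0\le\rho\le10$ and $\xi\ge1/2$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
\frac{\gamma(z'+w)}{\gamma(z)}T^{w^2/100}\ll(dT)^{(\xi-\sigma)/2}\,T^{(\rho^2-v^2)/100}e^{|v|}.
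\end{equation}

Put $D(z,\chi):=S(z)\prod_{p\le y}(1-\chi(p)p^{-z})^{-1}$, and define $D(z,\bar\chi)$ in the same way with $\bar\chi$. This Dirichlet series is holomorphic for $\Re z>0$. Its coefficients have modulus at most $1$ and equal $\chi(n)$ for $n\le T^{4/5}$. On the line $\rho=10$ we have $10\le\xi\le11$. So replacing $L$ by $D$ in the two integrals causes an error
\[
\ll d^6\,T^{\xi/2+1-\frac45(\xi-1)}\ll d^6T^{-6/5}\ll1/T.
\]

Now move the first integral to $\rho=2\kappa$, where $\xi=\sigma+2\kappa$, and the second to $\rho=\sigma-1/2+3\kappa$, where $\xi=1/2+3\kappa$. In both cases $\kappa\le\rho\le1$ and $\xi\ge1/2$, and no pole is crossed. Also, in both cases $(\xi-\sigma)/2\le3\kappa-\rho/2$. Hence \eqref{eq:Stirling} is $\ll e^{3X}T^{-v^2/100}e^{|v|}$ on the new lines, and $1/|w|\le\log T$ there.

Since $(1-x)^{-1}=(1+x)(1-x^2)^{-1}$, on and to the right of the critical line we have
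\[
|D(\cdot,\chi)|\le|PS|\prod_{p\le y}(1-1/p)^{-1}\ll|PS|\log y\ll T^{1/2}.
\]
Thus the range $|v|>20$ contributes $O(1/T)$. The remaining range gives the asserted bound, because $|D(1-z+w,\bar\chi)|=|D(\frac12+3\kappa+it-iv,\chi)|$ on the second line.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:small}]
Take $b_p$ from Lemma \ref{lem:bias} for $R_1$, and put $M=\lfloor X^4\rfloor$. For variables $\omega_p$ on the unit circle, define
\begin{gather*}
W:=\prod_{p\le X}\frac1M\bigl|1+\omega_p+\cdots+\omega_p^{M-1}\bigr|^2
\prod_{X<p\le y}\bigl(1+\Re(\bar b_p\omega_p)\bigr),\\
V:=X^2\sum_{p\le X}|\omega_p-1|^2.
\end{gather*}
We regard these as functions of $\tau$ by setting $\omega_p=p^{-i\tau}$. In the same way, $P(s+i\tau)$ and $S(s+i\tau)$ are polynomials in the $\omega_p$. The function $W$ is non-negative, and the sum of the moduli of its coefficients is at most $M^X2^y\le e^{2y}$. Its monomials are $(h/k)^{i\tau}$ with $h,k\le e^{O(y)}=T^{o(1)}$.

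Fix a smooth $\Phi\ge0$, supported in $[0,1]$ and of integral $1$, and write
\[
\langle F\rangle:=\int\Phi(u)F(T+uT/\log T)\,du.
\]
Let $\mathbb E$ denote the mean when the $\omega_p$ are independent and uniformly distributed. If $h\ne k$ are positive integers not exceeding $T^{9/10}$, then $|\log(h/k)|\ge T^{-9/10}$, so $\langle(h/k)^{i\tau}\rangle\ll T^{-100}$. Expanding into monomials, we obtain
\begin{equation}\label{eq:diag}
\langle F\rangle=\mathbb EF+O(1/T)\qquad\text{for }F=W,\ WV,\ W|(PS)(s+i\tau)|^2,
\end{equation}
uniformly for $\sigma\ge1/2$. We have $\mathbb EW=1$, and $\mathbb E(W|\omega_p-1|^2)=2/M$ for $p\le X$. Hence
\begin{equation}\label{eq:WV}
\langle W\rangle=1+O(1/T),\qquad\langle WV\rangle\ll1/X.
\end{equation}

Let $s\in R_1$ with $\sigma\ge1/2$. The sum $S$ involves only primes $p>y$, so it is independent of $W$ and $P$, and $\mathbb E|S|^2\ll\log T$. The mean $\mathbb E(W|P|^2)$ is a product of non-negative factors indexed by $p\le y$. For $p\le X$ the factor is at most $4$. For $X<p\le y$ it is
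\[
\mathbb E\Bigl[\bigl(1+\Re(\bar b_p\omega_p)\bigr)\bigl|1+\chi(p)\omega_pp^{-s}\bigr|^2\Bigr]
=1+p^{-2\sigma}+\Re\bigl(b_p\chi(p)p^{-s}\bigr).
\]
Since $\chi(p)=1$ whenever $b_p\ne0$, this is at most $\exp(1/p+\Re(b_pp^{-s}))$. By Lemma \ref{lem:bias} and \eqref{eq:diag},
\[
\bigl\langle W|(PS)(s+i\tau)|^2\bigr\rangle\ll4^X(\log T)^2e^{-X^2}+1/T\ll e^{2X-X^2}.
\]
Lemma \ref{lem:AFE} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:meanL}
\bigl\langle W|L(s+i\tau,\chi)|^2\bigr\rangle\ll e^{10X-X^2}
\qquad(\tfrac12-2\kappa\le\sigma\le\sigma_0+\kappa,\ |t|\le H+1).
\end{equation}

Let $Z(\tau):=\sum_\chi\max_s|L(s+i\tau,\chi)|^2$, with $\chi$ and $s$ ranging as in $(b)$. There are at most $X$ characters. By the sub-mean value inequality, each maximum is at most $1/(\pi\kappa^2)$ times the integral of $|L(s+i\tau,\chi)|^2$ over the rectangle in \eqref{eq:meanL}. Hence $\langle WZ\rangle\ll e^{11X-X^2}$. Together with \eqref{eq:WV} this shows that
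\[
\bigl\langle W(V+e^{2X}Z)\bigr\rangle=o(1).
\]
Let $\mathcal T$ be the set of $\tau\in[T,T+T/\log T]$ with $V+e^{2X}Z\le1$. Then $(a)$ and $(b)$ hold on $\mathcal T$, and $\langle W\mathbf 1_{\mathcal T}\rangle\ge1/2$ for large $T$. Since $W\le e^{2y}$, we get $\meas\mathcal T\gg e^{-2y}T/\log T$. As $y=(\log T)^{\eta/2}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}
The arguments of this section are classical in nature; compare \cite[Proposition 1]{And} for $\zeta(s)$. We use Lerch's functional equation (see \cite{LG}): for $\sigma>1$,
\begin{multline}\label{eq:FE}
L(1-s;\alpha,\lambda)=\frac{\Gamma(s)}{(2\pi)^s}\biggl(e^{\pi is/2}\sum_{n>-\lambda}\frac{e(-\alpha(n+\lambda))}{(n+\lambda)^s}\\
+e^{-\pi is/2}\sum_{n>\lambda}\frac{e(\alpha(n-\lambda))}{(n-\lambda)^s}\biggr).
\end{multline}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Suppose first that $\sigma_*\ge1$. For $\sigma>1$, termwise integration gives
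\begin{multline*}
\biggl|\frac1H\int_{-H}^H\Bigl(1-\frac{|t|}H\Bigr)\alpha^{s+i\tau}L(s+i\tau;\alpha,\lambda)\,dt-1\biggr|\\
\le\frac4{H^2}\sum_{n=1}^\infty\frac1{(1+n/\alpha)\log^2(1+n/\alpha)}.
\end{multline*}
By continuity this also holds for $\sigma=1$ when $\tau>H$. The right-hand side is less than $1/2$ for large $H$, which proves the assertion.

Now let $\sigma_*<1/2$, and put $g(s):=\tau^{s-1/2}L(s+i\tau;\alpha,\lambda)$. Fix $\sigma_-<\min(\sigma_*,0)$ so negative that, on $\Re s=1-\sigma_-$, the first term of the first series in \eqref{eq:FE} exceeds in modulus the sum of the moduli of the others. Consider the rectangle $\sigma_--1\le\sigma\le\sigma_*$, $|t|\le H$, and let $\tau\to\infty$. By \eqref{eq:FE} and Stirling's formula, $|g(\sigma_-)|\gg1$, and $g\ll1$ on the left side. On the whole rectangle $g\ll\tau^A$, with $A$ independent of $H$.

If $|L(s+i\tau;\alpha,\lambda)|\le1$ on the right side, then by subharmonicity
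\[
\log|g(\sigma_-)|\le\bigl(Ah_2-(\tfrac12-\sigma_*)h_1\bigr)\log\tau+O(1).
\]
Here $h_1$ and $h_2$ are the harmonic measures at $\sigma_-$ of the right side and of the two horizontal sides. As $H\to\infty$, $h_1$ has a positive limit and $h_2\to0$. So for a large fixed $H$ the inequality contradicts $|g(\sigma_-)|\gg1$ for all large $\tau$.
\end{proof}

\begin{remark}
Two features of the theorem in \cite{LNP} cannot be kept on the critical line.

First, the transcendence of $\alpha$ is not a sufficient hypothesis. If $\lambda=\alpha$, then \eqref{eq:FE}, continued to $s=\frac12-it$, shows that $\Im\bigl(e^{i\theta(t)}L(\frac12+it;\alpha,\alpha)\bigr)\to0$ as $t\to\infty$, for a real function $\theta$ with $\theta'(t)\sim\frac12\log t$. Hence the constant $1$ cannot be approximated on a segment by large shifts, even if $\alpha\in\mathcal L$.

Second, the shifts in Theorem \ref{th:main} have density zero if, say, $K_1\supset[1/2,3/4]$. Indeed, for $1/2<\sigma<1$ the limit theorem in \cite{LM} bounds the upper density of $\{\tau:|L(\sigma+i\tau;\alpha,\lambda_1)|\le A\}$ by the probability that $|\sum_n\omega_n(n+\alpha)^{-\sigma}|\le A$, where the $\omega_n$ are independent and uniform on the unit circle. By the central limit theorem, this probability tends to $0$ as $\sigma\to1/2$.
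\end{remark}

\end{document}
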